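\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sym}{{\rm Sym}^k(\Sigma)}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Db}{\bar D}
\newcommand{\Ric}{{\rm Ric}}

\begin{document}
\title{The sign of the curvature of vortex moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the closed surfaces whose moduli spaces of abelian vortices are nonnegatively curved. For any vortex number $k$, the $L^2$-metric has nonnegative holomorphic bisectional curvature for all values of the Bradlow parameter if and only if the surface has nonnegative Gauss curvature. On a round sphere, a flat torus or the plane, the whole curvature operator is nonnegative. The proofs rest on a formula that writes the curvature as a sum of squares. In genus $g\ge2$, we strengthen the obstructions of B\"okstedt--Rom\~ao, Biswas and Biswas--Seshadri: for every K\"ahler metric on the $k$-fold symmetric product, the sum of the $\min(g,k)$ smallest Ricci eigenvalues is negative somewhere. On the other hand, K\"ahler metrics of positive scalar curvature exist for all $k>g$.
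\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma$ be a closed connected Riemann surface of genus $g$, with a compatible metric $ds^2$ of Gauss curvature $K$. An abelian vortex on a Hermitian line bundle $\mathcal L\to\Sigma$ of degree $k\ge1$ consists of a unitary connection $A$ and a section $\phi$ such that
\begin{equation}\label{vortex}
\bar\partial_A\phi=0,\qquad {\rm i}\ast F_A=\tfrac12(\tau-|\phi|^2).
\end{equation}
We call the constant $\tau$ \emph{admissible} if $\tau\,{\rm Vol}(\Sigma)>4\pi k$. In that case, by theorems of Bradlow~\cite{Bra} and Garc\'\i a-Prada~\cite{Gar}, taking the divisor of $\phi$ identifies the gauge classes of solutions with the points of the symmetric product $\Sym$. Taubes proved the same for finite-energy solutions on the Euclidean plane, where every $\tau>0$ is admissible~\cite{JT}. The $L^2$-norm of variations orthogonal to the gauge orbits defines a K\"ahler metric $\gamma_\tau$ on $\Sym$, the \emph{vortex metric}, whose geodesics model the slow motion of vortices~\cite{Sam}.

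We write $R$ for the curvature tensor of a K\"ahler metric. Its holomorphic bisectional curvature is nonnegative if $R(X,\bar X,Y,\bar Y)\ge0$ for all vectors $X,Y$ of type $(1,0)$. This condition follows from nonnegative sectional curvature, and it implies nonnegative Ricci curvature.

Biswas and Schumacher~\cite{BSch} computed the curvature of moduli spaces of coupled vortices, and stated that the bisectional curvature is nonnegative over any closed Riemann surface. B\"okstedt and Rom\~ao~\cite{BR}, who refer to this statement as a conjecture, disproved it. Their main theorem says that no K\"ahler metric on $\Sym$ has nonnegative bisectional curvature if $g\ge2$ and $k\le2g-2$. Biswas~\cite{Bis} removed the bound on $k$, and showed that for $g\le1$ \emph{some} K\"ahler metric has this property. Biswas and Seshadri~\cite{BS17} went on to exclude K\"ahler metrics of nonnegative Ricci curvature for $g\ge2$. Riemannian versions of these questions are studied by Di Cerbo, Dranishnikov and Jauhari~\cite{DDJ}.

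These results use only the topology or the complex structure of $\Sym$, and they leave open when the conjecture holds for the vortex metric itself. There is evidence for positivity in Samols' numerical study of two vortices in the plane~\cite{Sam}, in the asymptotics of Manton and Speight for distant vortices~\cite{MS}, and in the $C^0$-convergence to a Fubini--Study metric proved by Garc\'\i a Lara and Speight on the sphere~\cite{GS}. Our main result gives the answer for every surface and every vortex number.

\begin{theorem}\label{main}
Let $\Sigma$ be closed and fix $k\ge1$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $K\ge0$ everywhere on $\Sigma$.
\item For every admissible $\tau$, the metric $\gamma_\tau$ has nonnegative holomorphic bisectional curvature.
\item For some sequence $\tau_j\to\infty$, the metrics $\gamma_{\tau_j}$ have nonnegative scalar curvature.
\end{enumerate}
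If these conditions hold and $g=0$, the bisectional curvature of every $\gamma_\tau$ is strictly positive.
\end{theorem}

Thus a single point with $K<0$ refutes the conjecture, even on a sphere or a torus, and there is no other obstruction. For constant curvature we obtain a stronger conclusion.

\begin{theorem}\label{operator}
Let $\Sigma$ be a round sphere, a flat torus or the Euclidean plane. For all $k\ge1$ and all admissible $\tau$, the metric $\gamma_\tau$ has nonnegative curvature operator. On the sphere, its sectional curvature is strictly positive. In the flat cases with $k\ge2$, the fibres of the map $\{z_1,\dots,z_k\}\mapsto z_1+\dots+z_k\in\Sigma$ are totally geodesic and have strictly positive sectional curvature.
\end{theorem}

For $k=2$, this proves that Samols' rounded cone has positive Gauss curvature everywhere.

Our last theorem concerns arbitrary K\"ahler metrics in genus $g\ge2$. Let $r_1\le\dots\le r_k$ denote the eigenvalues of the Ricci form with respect to the K\"ahler form.

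\begin{theorem}\label{ricci}
Let $g\ge2$, $k\ge1$ and $p=\min(g,k)$.
\begin{enumerate}[\rm(a)]
\item Every K\"ahler metric on $\Sym$ satisfies $r_1+\dots+r_p<0$ at some point.
\item If $k>g$, then $\Sym$ has a K\"ahler metric of positive scalar curvature.
\item If $k=g+1$ or $k\ge2g-1$, then $\Sym$ has a K\"ahler metric with $r_1+\dots+r_{g+1}>0$ everywhere.
\end{enumerate}
\end{theorem}

Part (a) contains the obstructions for symmetric products in \cite{BR,Bis,BS17}, the strongest of which says that $r_1<0$ somewhere. For $k\le g$ it is a statement about scalar curvature and is essentially known, cf.~\cite{BS18,DDJ}. Part (b) answers Question~1 of Biswas and Seshadri~\cite{BS18}, who proved its analogue for Hermitian metrics. Part (c) shows, in every genus, that $g$ cannot be replaced by $g+1$ in (a). We have not been able to decide whether (c) also holds for $g+2\le k\le 2g-2$.

Here is the idea behind Theorems~\ref{main} and~\ref{operator}. The moduli space is a K\"ahler quotient of a complex submanifold of a flat space. Its curvature is therefore a difference of two nonlocal terms, one coming from the quotient and one from the second fundamental form. The two cancel for a translation of the plane, so any comparison between them has to be sharp. Since the magnetic field is positive, each tangent vector to the moduli space determines a velocity field $v$ on $\Sigma$. We evaluate both terms as if $v$ were a translation, and keep the errors. The main terms cancel up to an integral of $K$ against a nonnegative density, and both errors have the favourable sign.

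The field $v$ is an analogue of the horizontal lift used by Schumacher~\cite{Sch} and Berndtsson~\cite{Ber} for families of polarised manifolds. Our treatment of Green's kernels in the curvature operator is modelled on Wu's work on the Weil--Petersson metric~\cite{Wu}.

The paper is organised as follows. Section~\ref{sec:tangent} fixes notation and derives the standard curvature formula. Section~\ref{sec:squares} turns it into a sum of squares. Theorem~\ref{operator} is proved in Sections~\ref{sec:constant} and~\ref{sec:plane}, and the proof of Theorem~\ref{main} is completed in Section~\ref{sec:small}. Section~\ref{sec:genus}, which is independent of the others, proves Theorem~\ref{ricci}.

\section{The tangent spaces and the Gauss equation}\label{sec:tangent}

Until Section~\ref{sec:plane}, $\Sigma$ is closed. We divide $\phi$ by $\sqrt\tau$ and use the rescaled metric $\frac\tau4ds^2=\lambda|dz|^2$. Integrals are taken with its area element, and $\langle\cdot,\cdot\rangle$ is the $L^2$-product. Put
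\[
\rho=|\phi|^2,\qquad B=1-\rho,\qquad \kappa=-\lambda^{-1}\partial_z\partial_{\bar z}\log\lambda=2K/\tau.
\]
A section of $\mathcal L^m\otimes(T^{1,0}\Sigma)^n$ is said to have \emph{weight} $(m,n)$, and we give $\lambda^{-1/2}\partial_z$ unit length. Complex conjugation changes the sign of the weight. The $(1,0)$- and $(0,1)$-parts of the covariant derivative become operators $D$ and $\Db$, which respectively lower and raise $n$ by one. They satisfy
\[
\overline{Df}=\Db\bar f,\qquad D^*=-\Db,\qquad -\tfrac12(D\Db+\Db D)=\tfrac14\nabla^*\nabla.
\]
The equations (\ref{vortex}) give $\int B=\pi k$ and
\begin{equation}\label{comm}
\Db\phi=0,\qquad D\Db-\Db D=mB+n\kappa\quad\text{in weight }(m,n).
\end{equation}

The operator $L=-\Db D+\rho$ on functions is positive and invertible. By the maximum principle, $G=L^{-1}$ has a positive kernel $G(x,y)$. With $P=D\phi$, we get from (\ref{comm})
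\begin{equation}\label{basic}
\Db P=-B\phi,\qquad DB=-\bar\phi P,\qquad LB=|P|^2.
\end{equation}
In particular, $B>0$.

Deformations of a vortex are described by the elliptic complex
\[
d_0f=(f\phi,\Db f),\qquad d_1(\psi,a)=\Db\psi-a\phi,
\]
where $f,\psi,a$ have weights $(0,0),(1,0),(0,1)$. The adjoints are $d_0^*(\psi,a)=\bar\phi\psi-Da$ and $d_1^*w=(-Dw,-\bar\phi w)$. Hence $d_0^*d_0=L$, and in weight $(1,1)$
\begin{equation}\label{box}
\Box:=d_1d_1^*=-\Db D+\rho=-D\Db+1+\kappa.
\end{equation}
The first expression shows that $\Box$ is positive and invertible. The harmonic space $\HH$ consists of the pairs $X=(\psi,a)$ with
\begin{equation}\label{harm}
\Db\psi=a\phi,\qquad Da=\bar\phi\psi.
\end{equation}

We recall how $\HH$ is identified with the tangent space at the divisor $\mathfrak d$ of $\phi$. The line bundle of the universal divisor on $\Sigma\times\Sym$ has a tautological section $\phi$, and the vortex equations determine a Hermitian metric on this bundle. The metric is smooth by the implicit function theorem, since the linearised equation is given by $L$. Let $\nabla$ be its Chern connection. For holomorphic coordinates $t^i$ on $\Sym$, set
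\[
\psi_i=\nabla_i\phi,\qquad a_i=[\Db,\nabla_i],\qquad h_{i\bar j}=[\nabla_i,\nabla_{\bar j}],\qquad X_i=(\psi_i,a_i).
\]
The Bianchi identity gives $Da_i=-\partial_iB$ and $\partial_{\bar j}a_i=-\Db h_{i\bar j}$. Since $\phi$ is holomorphic, it follows that
\begin{equation}\label{family}
X_i\in\HH,\qquad \nabla_{\bar j}X_i=-d_0h_{i\bar j},\qquad Lh_{i\bar j}=\psi_i\bar\psi_j.
\end{equation}
The last equation is obtained by applying $\partial_{\bar j}$ to $d_0^*X_i=0$.

Given $X=(\psi,a)\in\HH$, solve $\Db f=a$ locally. The holomorphic sections $\psi-f\phi$ define an element of $H^0(\mathcal L|_{\mathfrak d})=T^{1,0}_{\mathfrak d}\Sym$, which is $\partial/\partial t^i$ when $X=X_i$. If this element vanishes, then $\psi/\phi$ is smooth and $X=d_0(\psi/\phi)$, so $X=0$. Thus the $X_i$ form a basis of $\HH$. Up to a constant factor, which we drop, the vortex metric is $\gamma_{i\bar j}=\langle X_i,X_j\rangle$.

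If $\phi$ has simple zeros $z_1,\dots,z_k$, their velocities along $X$ are $\dot z_r=-\psi(z_r)/P(z_r)$. For $X'=(\psi',a')\in\HH$, we have $\Db(\phi^{-1}\psi\bar a')=\psi\bar\psi'+a\bar a'$ away from the zeros. Stokes' theorem then gives a form of Samols' localisation formula~\cite{Sam}:
\begin{equation}\label{local}
\langle X,X'\rangle=\pi\sum_{r=1}^k\dot z_r\,\overline{a'(z_r)}.
\end{equation}

We abbreviate $R(X)=R(X,\bar X,X,\bar X)$. The next lemma is the usual curvature formula of gauge theory, cf.~\cite{BSch}. We include the proof because the exact coefficients matter.

\begin{lemma}\label{gauss}
For $X=(\psi,a)\in\HH$ and $s=2a\psi$,
\[
R(X)=2\langle G|\psi|^2,|\psi|^2\rangle-\langle\Box^{-1}s,s\rangle.
\]
\end{lemma}
\begin{proof}
Choose coordinates such that $X=X_1$ and the first derivatives of $\gamma_{i\bar j}$ vanish at the given point. Put $Y=\nabla_1X_1$ and $h=h_{1\bar1}=G|\psi|^2$. By (\ref{family}), $\nabla_{\bar1}X_j\perp\HH$ everywhere, so $\partial_1\gamma_{1\bar j}=\langle Y,X_j\rangle$. Hence $Y\perp\HH$ at the given point. Applying $\nabla_1$ to (\ref{harm}) gives $d_1Y=s$ and $d_0^*Y=0$. Therefore $Y=d_1^*\Box^{-1}s$ and $\|Y\|^2=\langle\Box^{-1}s,s\rangle$. Next,
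\[
-R(X)=\partial_{\bar1}\partial_1\gamma_{1\bar1}
=\|Y\|^2+\langle\nabla_1\nabla_{\bar1}X_1,X_1\rangle-\int h|\psi|^2.
\]
Differentiating $\langle\nabla_{\bar1}X_1,X_1\rangle=0$ shows that the middle term equals $-\|d_0h\|^2=-\int h|\psi|^2$.
\end{proof}

\section{The curvature as a sum of squares}\label{sec:squares}

Fix $X=(\psi,a)\in\HH$. Since $B>0$, we may define
\[
v=a/B,\qquad \chi=\psi+vP,\qquad \mu=\Db v.
\]
These depend linearly on $X$. The vector $X+v$ is the lift of $X$ to $\Sigma\times\Sym$ that is orthogonal to $\Sigma$ for the curvature form of the universal bundle. We also need the functions
\[
h_0=B|v|^2,\qquad e=B^{-1}|\chi|^2+B|\mu|^2+\kappa h_0,
\]
and the sections
\[
w_0=v(\psi+\chi),\qquad u=av\phi
\]
of weights $(1,1)$ and $(1,2)$. For a translation of a flat surface, $\chi$ and $\mu$ vanish, and $h_0$ and $w_0$ are exactly $G|\psi|^2$ and $\Box^{-1}s$. The following lemma records what remains true in general.

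\begin{lemma}
We have
\begin{gather}
Dv=B^{-1}\bar\phi\chi,\qquad \Db\chi=\mu P,\qquad D(B\mu)=B^{-1}\bar P\chi+\kappa a,\label{first}\\
Lh_0=|\psi|^2-e,\label{hzero}\\
w_0-Du=s,\qquad \Db w_0=u+2\mu\chi.\label{wzero}
\end{gather}
\end{lemma}
\begin{proof}
We use (\ref{basic}), (\ref{harm}), $B+\rho=1$ and $vP=\chi-\psi$ throughout. First,
\[
B\,Dv=Da-v\,DB=\bar\phi\chi,\qquad \Db\chi=a\phi+\mu P-vB\phi=\mu P.
\]
Next, $B\mu=\Db a+v\phi\bar P$, and (\ref{comm}) gives $D\Db a=\bar P\psi+\rho a+\kappa a$. Thus
\[
D(B\mu)=\bar P\psi+\rho a+\kappa a+B^{-1}\rho\bar P\chi+v|P|^2-\rho a=B^{-1}\bar P\chi+\kappa a,
\]
which completes (\ref{first}).

From $h_0=a\bar v$ we get $Dh_0=\bar\phi\psi\bar v+vB\bar\mu$. By (\ref{first}),
\[
\Db Dh_0=\psi\,\overline{vP}+B^{-1}\rho\psi\bar\chi+B^{-1}vP\bar\chi+\rho h_0+B|\mu|^2+\kappa h_0.
\]
The first three terms add up to $B^{-1}|\chi|^2-|\psi|^2$, and (\ref{hzero}) follows.

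Finally, $Du=\rho v\psi+\rho v\chi+avP$, so $w_0-Du=a(\psi+\chi-vP)=2a\psi$. Also $\Db w_0=\mu(\psi+\chi)+v(a\phi+\mu P)=u+2\mu\chi$.
\end{proof}

The cancellation on which everything depends is the next identity.

\begin{lemma}\label{cancel}
\[
2\langle G|\psi|^2,|\psi|^2\rangle=2\langle Ge,e\rangle+\|w_0\|^2+\|u\|^2+\int\kappa h_0^2.
\]
\end{lemma}
\begin{proof}
By (\ref{first}) and (\ref{wzero}),
\begin{align*}
D(B\mu\,a\bar v^2)&=|v|^2\chi(\bar\chi-\bar\psi)+\kappa h_0^2+\mu\psi\bar u+2h_0B|\mu|^2,\\
\Db(v\psi\bar u)&=\mu\psi\bar u+|u|^2+|v|^2\psi(\bar\psi+\bar\chi)-2h_0|\psi|^2.
\end{align*}
Subtract, and use $\chi(\bar\chi-\bar\psi)-\psi(\bar\psi+\bar\chi)=2|\chi|^2-|\psi+\chi|^2$. The result is
\begin{equation}\label{div}
D(B\mu\,a\bar v^2)-\Db(v\psi\bar u)=2h_0(|\psi|^2+e)-\kappa h_0^2-|w_0|^2-|u|^2.
\end{equation}
The left side is a divergence, so its integral is zero. By (\ref{hzero}), $h_0=G(|\psi|^2-e)$. Since $G$ is symmetric, $\int h_0(|\psi|^2+e)=\langle G|\psi|^2,|\psi|^2\rangle-\langle Ge,e\rangle$.
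\end{proof}

\begin{theorem}\label{squares}
On any closed surface, and for any admissible $\tau$,
\begin{equation}\label{sos}
R(X)=2\langle Ge,e\rangle+\int\kappa h_0^2+\min_w\Big\{\|w-w_0\|^2+\|\Db w-u\|^2+\int\kappa|w|^2\Big\}.
\end{equation}
The minimum is over sections of weight $(1,1)$, and it is attained at $w=\Box^{-1}s$.
\end{theorem}
\begin{proof}
By (\ref{box}) and (\ref{wzero}), the expression in braces equals
\[
\langle\Box w,w\rangle-2\,{\rm Re}\langle s,w\rangle+\|w_0\|^2+\|u\|^2.
\]
It is least at $w=\Box^{-1}s$, where its value is $\|w_0\|^2+\|u\|^2-\langle\Box^{-1}s,s\rangle$. Now combine Lemmas~\ref{gauss} and~\ref{cancel}.
\end{proof}

Suppose for the rest of this section that $\kappa\ge0$. Then $e=|E_X|^2$, where
\[
E_X=(E^1,E^2,E^3)=\big(B^{-1/2}\chi,\ B^{1/2}\mu,\ (\kappa B)^{1/2}v\big)
\]
depends linearly on $X$. If $E_X\equiv0$, then $v$ is parallel by (\ref{first}), and
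\begin{equation}\label{kernel}
X=(-vP,vB).
\end{equation}
A sphere has no nonzero parallel vector field, so $X\mapsto E_X$ is injective when $g=0$.

\begin{corollary}\label{bisect}
If $K\ge0$, then $\gamma_\tau$ has nonnegative holomorphic bisectional curvature. If also $g=0$, this curvature is strictly positive.
\end{corollary}
\begin{proof}
The sections $w_0$, $u$, $av$ and $w=\Box^{-1}s$ are complex quadratic forms in $X$, and $h_0=|av|$. So (\ref{sos}) reads $R(X)=2\langle Ge,e\rangle+\|Q(X,X)\|^2$, where $Q$ is the symmetric bilinear map with
\[
Q(X,X)=\big(w-w_0,\ \Db w-u,\ \sqrt\kappa\,w,\ \sqrt\kappa\,av\big).
\]
A tensor $R_{i\bar jl\bar m}$ that is symmetric in $i,l$ and in $j,m$ is determined by its quartic form. Writing $e_{X\bar Y}$ for the pointwise Hermitian product of $E_X$ and $E_Y$, we therefore have
\begin{equation}\label{polar}
R(X,\bar X,Y,\bar Y)=\langle Ge_{X\bar X},e_{Y\bar Y}\rangle+\langle Ge_{X\bar Y},e_{X\bar Y}\rangle+\|Q(X,Y)\|^2.
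\end{equation}
The second term is nonnegative because $G$ is a positive operator. The first is nonnegative because $G(x,y)>0$, and it vanishes only if $E_X\equiv0$ or $E_Y\equiv0$.
\end{proof}

\section{Surfaces of constant curvature}\label{sec:constant}

In this section $\kappa\ge0$ is constant. The minimum in (\ref{sos}) can then be computed. In weight $(1,2)$, define
\[
H=(1+\kappa-\Db D)^{-1},\qquad q=2\mu\chi-\kappa u=2E^1E^2-\phi\,(E^3)^2.
\]

\begin{proposition}
\begin{equation}\label{const}
(1+\kappa)R(X)=2\langle Ge,e\rangle+\langle Hq,q\rangle+2\kappa\langle G|\psi|^2,|\psi|^2\rangle+\kappa\int B^3|v|^4.
\end{equation}
\end{proposition}
\begin{proof}
Put $b=1+\kappa$ and substitute $w=(w_0-w')/b$. By (\ref{wzero}), the expression in braces in (\ref{sos}) becomes
\[
\kappa b^{-1}\|w_0\|^2+b^{-2}\big(b\|w'\|^2+\|\Db w'-q\|^2\big).
\]
The last bracket is least at $w'=-DHq$, where it equals $b\langle Hq,q\rangle$. Hence
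\[
bR(X)=2b\langle Ge,e\rangle+b\kappa\|h_0\|^2+\kappa\|w_0\|^2+\langle Hq,q\rangle.
\]
Eliminate $\|w_0\|^2$ by Lemma~\ref{cancel}, and use $h_0^2-|u|^2=B^3|v|^4$.
\end{proof}

\begin{lemma}\label{kato}
The kernel of $H$ satisfies $|H(x,y)|<G(x,y)$ for $x\ne y$.
\end{lemma}
\begin{proof}
By (\ref{comm}), $H^{-1}=\frac14\nabla^*\nabla+V$ with $V=1+2\kappa+\frac12B$. The diamagnetic inequality~\cite{HSU,Sim} says that $|H(x,y)|\le G_V(x,y)$, where $G_V$ is the inverse of $\frac14\nabla^*\nabla+V$ acting on functions. Since $V>\rho$, the operator $G-G_V=G(V-\rho)G_V$ has a positive kernel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{operator} for closed $\Sigma$]
The curvature operator of a K\"ahler metric only sees the $(1,1)$-part of a bivector. A real $(1,1)$-bivector can be written as $\xi={\rm i}\sum_j\xi_jX_j\wedge\bar X_j$, with real $\xi_j$ and linearly independent $X_j\in\HH$. Up to a positive factor, the quadratic form of the curvature operator is
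\[
\mathcal R(\xi)=\sum_{i,j}\xi_i\xi_j\,R(X_i,\bar X_i,X_j,\bar X_j).
\]
We polarise the four terms in (\ref{const}) and estimate their contributions to $(1+\kappa)\mathcal R(\xi)$. In unitary frames at $x,y\in\Sigma$, define the $3\times3$ matrix
\[
\Xi^{\alpha\beta}(x,y)=\sum_j\xi_j\,E^\alpha_{X_j}(x)\,\overline{E^\beta_{X_j}(y)},
\]
and let $|\Xi|$ be its Hilbert--Schmidt norm.

As in (\ref{polar}), the first term contributes
\[
\langle Gf,f\rangle+\iint G(x,y)|\Xi(x,y)|^2,\qquad\text{where } f=\sum_j\xi_j|E_{X_j}|^2.
\]
The same computation, with $\psi$ in place of $E$, shows that the third contribution is nonnegative. The fourth is $\kappa\int B^3(\sum_j\xi_j|v_j|^2)^2\ge0$.

For the second term, write $q=E^{\rm t}SE$ with
\[
S=\begin{pmatrix}0&1&0\\1&0&0\\0&0&-\phi\end{pmatrix}.
\]
This matrix has operator norm $1$, because $|\phi|<1$. With $q_{ij}=E_{X_i}^{\rm t}SE_{X_j}$, the contribution is $\sum\xi_i\xi_j\langle Hq_{ij},q_{ij}\rangle$. By the Cauchy--Schwarz inequality,
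\[
\Big|\sum_{i,j}\xi_i\xi_j\,q_{ij}(x)\overline{q_{ij}(y)}\Big|
=\Big|{\rm tr}\big(\Xi^{\rm t}\,S(x)\,\Xi\,\overline{S(y)}\big)\Big|\le|\Xi(x,y)|^2.
\]
Adding up and using Lemma~\ref{kato}, we obtain
\[
(1+\kappa)\mathcal R(\xi)\ge\iint\big(G(x,y)-|H(x,y)|\big)\,|\Xi(x,y)|^2\ge0.
\]
So the curvature operator is nonnegative.

Let $W\subset\HH$ be a complex subspace on which $X\mapsto E_X$ is injective. If $\xi\ne0$ and all $X_j$ lie in $W$, then $\Xi\not\equiv0$, and so $\mathcal R(\xi)>0$. The $(1,1)$-part of a nonzero decomposable real bivector is nonzero. Hence all real $2$-planes in $W$ have positive sectional curvature. On the sphere we may take $W=\HH$.

In the flat case, (\ref{kernel}) shows that the kernel of $X\mapsto E_X$ is spanned by $Z=(-P,B)$, written in a parallel frame. So we may take $W=Z^\perp$. Along $Z$ all the velocities $\dot z_r$ equal $1$, so $Z$ and ${\rm i}Z$ generate translations. These are holomorphic isometries of $\gamma_\tau$, and therefore $Z$ is parallel. By (\ref{local}), $\langle X,Z\rangle=\pi\sum_r\dot z_r$ at reduced divisors. By continuity, the parallel distribution $Z^\perp$ is everywhere tangent to the fibres of $z_1+\dots+z_k$. These fibres are thus totally geodesic and positively curved.
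\end{proof}

\section{Vortices on the plane}\label{sec:plane}

Let $\Sigma=\CC$ and $\lambda=1$. We use the following results of Taubes~\cite{JT}. Finite-energy vortices are classified up to gauge by their divisors, and for $k\ge1$ the function $B$ is positive and decays exponentially. Elliptic estimates give the same decay for the derivatives of $B$.

\begin{proof}[Proof of Theorem~\ref{operator} for the plane]
The pointwise identities above are unchanged, so only the analysis at infinity needs checking.

Since $\rho\ge0$ and $\rho\to1$ at infinity, $L$ is an isomorphism $W^{l+2,2}\to W^{l,2}$ of Sobolev spaces, and its Green's kernel is positive. By (\ref{box}), $\Box\ge1$. So the Hodge decomposition holds in $L^2$. Let $p_t$ be the monic polynomials close to a given one, and let $\zeta$ be a compactly supported cut-off function equal to $1$ on a disc containing their zeros. Write $\log\rho=\zeta\log|p_t|^2+f_t$. By the implicit function theorem, $t\mapsto f_t$ is smooth with values in every $W^{l,2}$. Outside a large disc, the universal connection form in the frame $\phi/|\phi|$ is $\frac12(\partial-\bar\partial)f$. Hence $X_i$, $h_{i\bar j}$ and their $t$-derivatives lie in every $W^{l,2}$. This justifies Section~\ref{sec:tangent}.

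It remains to control the division by $B$. We work outside a large disc. There $\nu=\psi/\phi$ satisfies $\Db\nu=a$ and $L\nu=0$, and it tends to zero at infinity. Since $B>0$ and $LB\ge0$, the maximum principle gives $|\nu|\le CB$. The positive function $\ell=-\log\rho$ is comparable to $B$ and satisfies $\Db D\ell=(B/\ell)\,\ell$, where $B/\ell$ is bounded. By Harnack's inequality, the values of $B$ on any unit disc are uniformly comparable. Interior estimates for $\ell$ and $\nu$ now give
\[
|P|+|\psi|+|a|+|\Db a|\le CB.
\]
Thus $v$, $Dv$ and $\mu$ are bounded, and $\chi=O(B)$. It follows that $e$, $h_0$, $w_0$, $\Db w_0$, $u$, $Du$, $q$ and the two vector fields in (\ref{div}) are all $O(B)$. They decay exponentially, so the integrals in Sections~\ref{sec:squares} and~\ref{sec:constant} converge and no boundary terms appear. The minima are taken over $w\in L^2$ with $\Db w\in L^2$. The diamagnetic inequality also holds on the plane~\cite{Sim}, and the proof for flat tori applies.
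\end{proof}

\section{Small vortices and holomorphic bisectional curvature}\label{sec:small}

Let $\Sigma$ be closed again, with an arbitrary metric. For large $\tau$, distinct vortices behave like free point particles; see~\cite{DDM,Nag} for finer descriptions of this regime. We only need the following statement, which has a short proof.

\begin{lemma}\label{limit}
On the open set of reduced divisors, $\frac4{\pi\tau}\gamma_\tau$ converges locally uniformly, as $\tau\to\infty$, to the metric induced by the product metric on $(\Sigma,ds^2)^k$.
\end{lemma}
\begin{proof}
Take $\tau_j\to\infty$, divisors $\mathfrak d_j$ converging to a reduced divisor, and tangent vectors $X_j=(\psi_j,a_j)$ at $\mathfrak d_j$ with $\|X_j\|=1$. Velocities are measured in the metric $\frac{\tau_j}4ds^2$, so it suffices to show that $\pi\sum_r|\dot z_r|^2\to1$ along a subsequence.

Fix $r$. The rescaled surfaces, based at the $r$th zero, converge smoothly to $(\CC,0)$, and the other zeros leave every compact set. We have $|\phi|\le1$ and $0<B\le1$. By elliptic estimates in local Coulomb gauges, a subsequence of the vortices converges smoothly on compact sets, modulo gauge, to a vortex on $\CC$. Integrating $LB=|P|^2$ over $\Sigma$ gives $\int(B^2+|P|^2)=\int B=\pi k$. So the limit has finite energy, and its section does not vanish identically. Winding numbers show that it has exactly one zero, which is simple and lies at the origin.

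The $X_j$ solve the elliptic system (\ref{harm}) and are bounded in $L^2$. A further subsequence therefore converges smoothly on compact sets to an $L^2$-solution on $\CC$. For one vortex on the plane, $\HH$ is one-dimensional, so this solution is $c_r(-P,B)$ for some $c_r\in\CC$. Since $B(0)=1$ and $P(0)\ne0$, both $a_j(z_r)$ and $\dot z_r$ tend to $c_r$. Do this for each $r$. Then (\ref{local}) gives $1=\pi\sum_r|c_r|^2=\lim\pi\sum_r|\dot z_r|^2$.
\end{proof}

We shall combine this with a theorem of Gromov~\cite{Gro}, in the form proved by Bamler~\cite{Bam}.

\begin{theorem}[Gromov]\label{gromov}
On a manifold, not necessarily compact, let smooth Riemannian metrics of nonnegative scalar curvature converge locally uniformly to a smooth Riemannian metric. Then the limit has nonnegative scalar curvature.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Corollary~\ref{bisect} shows that (a) implies (b), and it gives the last assertion. Clearly (b) implies (c). Assume (c). By Lemma~\ref{limit} and Theorem~\ref{gromov}, the product metric has nonnegative scalar curvature at all reduced divisors. That is, $K(z_1)+\dots+K(z_k)\ge0$ whenever the $z_r$ are distinct. Letting them all tend to one point gives (a).
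\end{proof}

\begin{remark}
Condition (b) cannot be replaced by the same condition for a single $\tau$. Take a sphere with $K\ge0$ that contains a flat disc. For fixed $k$ and $\tau$, the bisectional curvature of $\gamma_\tau$ is strictly positive. It stays positive under a small conformal perturbation of $ds^2$, and such a perturbation can make $K$ negative in part of the disc.
\end{remark}

\section{K\"ahler metrics in higher genus}\label{sec:genus}

Let $g\ge2$ and $n=k-g+1$. We use the following classical facts~\cite{ACGH,Mac}. The Abel--Jacobi map $\Sym\to{\rm Jac}(\Sigma)$ has generic rank $p=\min(g,k)$. For $k\ge2g-1$ it is the projectivisation of a vector bundle. Let $\theta$ be the pull-back of the theta class, and let $\eta$ be the class of the divisors containing a given point. Then $\eta$ is ample, $\theta^{g+1}=0$, and
\[
c_1:=c_1(\Sym)=n\eta-\theta,\qquad \eta^{k-j}\theta^j=\frac{g!}{(g-j)!}\quad(0\le j\le p).
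\]

\begin{proof}[Proof of Theorem~\ref{ricci}]
(a) Suppose that $r_1+\dots+r_p\ge0$ everywhere. Pulling back a suitable product of $p$ holomorphic $1$-forms from the Jacobian gives a decomposable holomorphic $p$-form $\Phi\not\equiv0$. In unitary frames diagonalising the Ricci form, Bochner's formula reads
\[
0=\int\Big(|\nabla\Phi|^2+\sum_{i_1<\dots<i_p}(r_{i_1}+\dots+r_{i_p})\,|\Phi_{i_1\dots i_p}|^2\Big).
\]
So $\Phi$ is parallel, and its kernel $F\subset T^{1,0}$ is a parallel subbundle of rank $k-p$. By de Rham's theorem, the metric is locally a K\"ahler product, with factors tangent to $F$ and $F^\perp$. On the second factor $\Phi$ is a parallel holomorphic volume form, so that factor is Ricci-flat. The Ricci form therefore has rank at most $k-p$, and $c_1^{k-p+1}=0$.

If $k<g$, this says that $c_1=0$, whereas $c_1\eta^{k-1}=k+1-2g\ne0$. If $k\ge g$, it says that $c_1^n=0$, whereas
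\[
c_1^n\,\eta\,\theta^{g-2}=g!\Big(\frac{n^n}2-n^n+\binom n2n^{n-2}\Big)=-\frac{g!\,n^{n-1}}2\ne0.
\]

(b) Let $\vartheta\in2\pi\theta$ be the pull-back of the flat K\"ahler form, and let $\sigma\in2\pi\eta$ be a K\"ahler form. Choose a volume form $\Omega$ of total mass $1$ with $-{\rm i}\partial\bar\partial\log\Omega=n\sigma-\vartheta$. For $0<\epsilon\le1$, the theorem of Aubin and Yau~\cite{Yau} gives a K\"ahler form
\[
\omega_\epsilon=\vartheta+\epsilon\sigma+{\rm i}\partial\bar\partial\varphi_\epsilon\qquad\text{with}\qquad\omega_\epsilon^k={\rm e}^{\varphi_\epsilon}\Omega.
\]
It satisfies $\Ric(\omega_\epsilon)=(n+\epsilon)\sigma-\omega_\epsilon$. Up to scale, this is the continuity path of La Nave and Tian~\cite{LT}. Since $k>g$, we have $\vartheta^k=0$, and Jensen's inequality gives
\[
\int\varphi_\epsilon\,\Omega\le\log\int(\vartheta+\epsilon\sigma)^k\longrightarrow-\infty\qquad(\epsilon\to0).
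\]
As ${\rm i}\partial\bar\partial\varphi_\epsilon\ge-\vartheta-\sigma$, Green's formula gives $\sup\varphi_\epsilon\le\int\varphi_\epsilon\,\Omega+C$, with $C$ independent of $\epsilon$. Thus $\omega_\epsilon^k/\sigma^k\to0$ uniformly. By the inequality of arithmetic and geometric means,
\[
r_1+\dots+r_k=(n+\epsilon)\,{\rm tr}_{\omega_\epsilon}\sigma-k\ge nk\big(\sigma^k/\omega_\epsilon^k\big)^{1/k}-k,
\]
which is positive for small $\epsilon$.

(c) The case $k=g+1$ is (b). For $k\ge2g-1$ we use the standard device of shrinking the fibres. Choose a K\"ahler form $\sigma'$ that restricts to a Fubini--Study form on each fibre of the Abel--Jacobi map, and put $\omega'_\epsilon=\vartheta+\epsilon\sigma'$. The forms $\epsilon^{g-k}(\omega'_\epsilon)^k$ converge smoothly to the volume form $\binom kg\vartheta^g\wedge(\sigma')^{k-g}$. Hence $\Ric(\omega'_\epsilon)$ converges to a form whose restriction to each fibre is the Ricci form of that fibre, which is positive. So there are constants $c,C>0$ with
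\[
\Ric(\omega'_\epsilon)\ge c\,\sigma'-C\vartheta
\]
for small $\epsilon$. This gives $r_1\ge-C$. On the $(k-g)$-dimensional tangent spaces of the fibres, $\Ric(\omega'_\epsilon)\ge(c/\epsilon)\,\omega'_\epsilon$, so $r_{g+1}\ge c/\epsilon$ by the min-max principle. Therefore $r_1+\dots+r_{g+1}\ge c/\epsilon-gC>0$ for small $\epsilon$.
\end{proof}

\end{document}
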